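# How fast can coupling constraints move? Tight limits for violation-free distributed optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** A distributed safety filter must satisfy coupling constraints that keep changing while the agents negotiate. With bounded inputs, no agent can do this alone. This work determines how fast the constraints may change. We allow nonlinear convex constraints between neighbors and compact convex input sets. The only constraint qualification is a Slater margin $s$, attained at an unknown point. First, we develop a filter that exchanges one scalar per constraint and link in each round. It never violates a constraint if the drift per round is at most a constant times $s^2/\log Z$, where $Z$ measures local growth of the network. This speed is optimal in terms of $s$ and $Z$, and does not depend on the number of agents on networks of polynomial growth. Then, for every individual network, we characterize the largest drift that any distributed algorithm can tolerate, up to absolute constants in the speed and the margin. Finally, we show that the optimal tracking cost on grids under drift $\nu$ is of order $\sqrt\nu/s$, up to a logarithmic factor, and apply the filter to control barrier functions.

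## 1 Introduction

In power dispatch and multi-robot coordination, agents share constraints that must hold whenever a decision is applied. Algorithms with this property are called violation-free. In feedback operation the constraints depend on the current state or demand. They therefore move during the computation, while information travels only one link per communication round.

If every agent can meet any share of its constraints, a fixed division of the constraints is safe however fast they move. Input bounds and conflicting constraints destroy this guarantee. Safety then depends on whether communication keeps up with the constraints. This work asks how much communication is necessary and sufficient, and whether that amount must grow with the network.

### 1.1 Related works

Duality-based methods such as [2] satisfy the coupling constraints asymptotically. Violation-free methods for a fixed problem include [3,4,5]. Liu et al. [1] obtain violation-free iterates for affine constraints when each agent has unbounded decisions and a constraint matrix of full row rank. They ask whether the rank condition can be relaxed and nonlinear constraints admitted.

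Moving constraints have been treated in continuous time. The methods in [6,7] rely on every local share being feasible, and under this hypothesis [7] permits arbitrary speed. Closest to our setting, Li, De Carli and Dimarogonas [8] allow bounded inputs and assume uniform strict feasibility. They prove safety of a barrier flow and leave its closed-loop optimality open. These flows communicate continuously, so they do not identify a required communication rate.

Several of our tools come from other fields. Averaging solutions of local subproblems, and lower bounds on tree-like networks, appear in work on static linear programs [9,10]. Random partitions of small diameter go back to [11,12]. Our obstruction is a weighted, finite version of the Ponzi schemes of Block and Weinberger [13]. Duality between such partitions or averages and isoperimetry is studied in [14,15]. Our iteration adapts Sherman's area-convex regularizer [16,17] and the extrapolation of Chambolle and Pock [18]. It removes the network-wide normalization of the multipliers, which permits a local analysis with exponential weights in the manner of [19].

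### 1.2 Our contribution

Let $s$ be the Slater margin and $\nu$ the drift of the constraints per round. We obtain the following results without a rank condition, smoothness, strong convexity or a known feasible point.

i) A filter with scalar messages is violation-free whenever $\nu\le s^2/(400K)$, where $K$ is logarithmic in the local growth of the network. Its cost exceeds the moving optimum by at most $22\sqrt{\nu K}/s$ per agent (Theorem 1).

ii) On every network, the largest tolerable drift $\nu^*$ satisfies
$$\frac{s}{2R(s/2)+2}\le \nu^*\le\frac{68s}{R(8s)-4},$$
the upper bound holding when $R(8s)>4$. Here $R(\varepsilon)$ is the smallest cluster diameter of a random partition that cuts each link with probability at most $\varepsilon$ (Theorem 2). In particular, no fixed communication rate is safe on all networks, even of degree three.

iii) The speed in i) is optimal up to a constant in terms of the margin and the growth (Corollary 2). On grids, the cost bound in i) is optimal up to the factor $\sqrt K$ (Theorem 3).

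The lower bounds hold for arbitrary message sizes and unlimited local computation.

### 1.3 Paper organization and notation

Section 2 states the problem. Sections 3 and 4 present and analyze the algorithm. Section 5 treats arbitrary algorithms on arbitrary networks. Section 6 applies the results to control barrier functions, and Section 7 concludes.

For a graph $\mathcal G=(\mathcal V,\mathcal E)$, $d$ is the graph distance, $B_r(v)$ the closed ball of radius $r$, and $\mathcal N_v=B_1(v)$. Diameters are measured with $d$. For $S\subseteq\mathcal V$, $\mathcal E(S)$ is the set of edges inside $S$ and $\partial S$ the set of edges leaving it. The weight of a set is the sum of the weights of its elements. Logarithms are natural unless indicated.

## 2 Problem statement

### 2.1 Basic setup

The agents are the $N\ge2$ vertices of a connected undirected graph $\mathcal G$. Each constraint $l\in\mathcal L$ has a host $h(l)\in\mathcal V$ and couples the host with its neighbors. Consider
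$$
\begin{aligned}
\min_{x_i\in X_i}\quad& f(x)=\sum_{i\in\mathcal V}f_i(x_i)\\
\text{s.t.}\quad& g_l(x)=\sum_{i\in\mathcal N_{h(l)}}w_{li}\,a_{li}(x_i)-b_l\le0,\qquad l\in\mathcal L .
\end{aligned}\tag{1}
$$
The data of agent $i$ are $X_i$, $f_i$, its pairs $(w_{li},a_{li})$, and the budgets $b_l$ that it hosts. We put $w_{li}=0$ for $i\notin\mathcal N_{h(l)}$.

**Assumption 1.**

i) Each $X_i$ is a nonempty compact convex subset of a Euclidean space, and $f_i,a_{li}:X_i\to[0,1]$ are continuous and convex.

ii) $w_{li}\ge0$, $\sum_iw_{li}\le1$, and each agent hosts at most $M$ constraints.

iii) For a given $s\in(0,1]$, some $\bar x\in\prod_iX_i$ satisfies $g_l(\bar x)\le-s$ for all $l$.

The ranges are a normalization. Any separable convex constraint takes this form once the oscillations of its summands add up to at most one. The agents do not know $\bar x$.

**Remark 1.** For constraints with wider support, one may join each host to all participants. A round in this graph is simulated by relaying. Our lower bounds already hold for constraints between neighbors.

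### 2.2 Communication network

At each round $t=0,1,\dots$ there is a problem $P_t$ of the form (1), with optimal value $f^{t,*}$. The sets $X_i$, the index set $\mathcal L$ and the hosts are fixed. The sequence $(P_t)$ is an *admissible scenario* with drift $\nu$ if every $P_t$ satisfies Assumption 1 and, pointwise,
$$|g_l^{t+1}-g_l^t|\le\nu,\qquad |f_i^{t+1}-f_i^t|\le\nu .$$

**Definition 1.** A *filter* selects $x_i(t)\in X_i$ as a function of $\mathcal G$, the parameters, $P_0$, and the data of each agent $v$ at times at most $t-d(i,v)$. It is *violation-free* if $g_l^t(x(t))\le0$ for all $l$, all $t$ and all admissible scenarios. The *critical speed* $\nu^*(\mathcal G,s)$ is the supremum of the drifts for which a violation-free filter exists.

Every distributed algorithm that sends messages over one link per round is a filter. Access to $P_0$ models initialization before operation begins. We measure performance by
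$$\operatorname{gap}(t)=\frac1N\big(f^t(x(t))-f^{t,*}\big).$$

The network enters the analysis of our algorithm only through
$$Z=\max_{o\in\mathcal V}\sum_{i\in\mathcal V}(1+s/12)^{-d(o,i)},\qquad K=26\log(5MZ).\tag{2}$$
Always $Z\le N$. If $|B_r(v)|\le C(r+1)^D$ for all $v$ and $r$, then $Z=O(s^{-D})$ independently of $N$. Any upper bound may replace $K$ below.

## 3 Problem reformulation and algorithm

### 3.1 Problem reformulation

Fix one problem (1) and a tightening $\delta\in[0,s/2]$. Replace each $b_l$ by $\min\{b_l,2\}$. This can only increase $g_l$, and a modified constraint still satisfies $g_l\le-1$ everywhere. Hence Assumption 1 and the set $\{x:g_l(x)\le-\delta\ \forall l\}$ are unchanged.

Let $z_{li}$ bound the use of resource $l$ by agent $i$, and define
$$Y_i=\{(x_i,z_i):x_i\in X_i,\ a_{li}(x_i)\le z_{li}\le1\ \ \forall l\text{ with }i\in\mathcal N_{h(l)}\},$$
$$G_l(z)=\sum_iw_{li}z_{li}-b_l+\delta .$$
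Each $Y_i$ is nonempty, compact and convex. Since $s\le b_l\le2$, we have $|G_l(z)|\le2$ whenever the entries of $z$ lie in $[0,1]$.

### 3.2 Minimization algorithm

Each host maintains a price $p_l$. The same price weights the proximal term of the agents.

**Algorithm 1.** Set $p_l^{-1}=p_l^0=1/M$ and $z^0=0$. For $k=0,\dots,T-1$:

1. Host $h(l)$ sends $p_l^k$ to its neighbors.
2. Agent $i$ chooses $(x_i^{k+1},z_i^{k+1})$ to minimize, over $Y_i$,
$$s f_i(x_i)+\sum_lw_{li}\Big[\tfrac12p_l^kz_{li}^2+\big(2p_l^k-p_l^{k-1}(1+z_{li}^k)\big)z_{li}\Big].$$
3. Agent $i$ sends $m_{li}=w_{li}\big[z_{li}^{k+1}-\tfrac12(z_{li}^{k+1})^2+\tfrac12(z_{li}^k)^2\big]$ to $h(l)$.
4. The host sets $p_l^{k+1}=p_l^k\exp\big(\tfrac1{25}(\sum_im_{li}-b_l+\delta)\big)$.

Output $\hat x_i=\frac1T\sum_{k=1}^Tx_i^k$.

An iteration takes two rounds, and the local problem is always feasible. Its optimality condition states that, for all $(\tilde x_i,\zeta_i)\in Y_i$,
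$$\sum_lw_{li}c_{li}^k(z_{li}^{k+1}-\zeta_{li})\le s\big(f_i(\tilde x_i)-f_i(x_i^{k+1})\big),\tag{3}$$
where
$$c_{li}^k=p_l^kz_{li}^{k+1}-p_l^{k-1}z_{li}^k+2p_l^k-p_l^{k-1}.$$

**Algorithm 2 (filter).** Divide time into blocks of $2T$ rounds. During each block, run Algorithm 1 on the data from the first round of that block. Apply its output throughout the next block. In the first block, apply the output for $P_0$, computed at initialization.

## 4 Convergence analysis

### 4.1 Bounding the prices

Fix $\zeta$ with entries in $[0,1]$. Put $\Delta_l^k=p_l^k-p_l^{k-1}$ and $e_l^k=\sum_iw_{li}(z_{li}^k-\zeta_{li})$, and define
$$V_l^k=25p_l^k+p_l^{k-1}\sum_iw_{li}z_{li}^k(z_{li}^k-\zeta_{li})-\Delta_l^ke_l^k+\frac{4(\Delta_l^k)^2}{p_l^k}.$$
Note that $V_l^0=25/M$.

**Lemma 1.** We have $24p_l^k\le V_l^k\le27p_l^k$, $|c_{li}^k|\le3p_l^{k+1}$, and
$$V_l^{k+1}-V_l^k\le p_l^{k+1}G_l(\zeta)+A_l^k,\qquad A_l^k:=\sum_iw_{li}c_{li}^k(z_{li}^{k+1}-\zeta_{li}).\tag{4}$$

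*Proof.* Drop the index $l$ and put
$$Q=\sum_iw_i\big((z_i^{k+1})^2-(z_i^k)^2\big),\qquad J^2=\sum_iw_i(z_i^{k+1}-z_i^k)^2,\quad J\ge0 .$$
Then $|Q|\le\min\{1,2J\}$ and $|e^{k+1}-e^k|\le J$. Step 4 reads
$$25\log(p^{k+1}/p^k)=G(z^{k+1})-Q/2.\tag{5}$$
Consecutive prices thus differ by a factor of at most $\exp(0.1)<1.11$. This gives the bounds on $V^k$ and $c_i^k$.

For $p,p'>0$, Taylor's theorem gives
$$p'\log(p'/p)-p'+p\ge\frac{(p'-p)^2}{2\max\{p,p'\}}.$$
With (5) and $G(z^{k+1})=G(\zeta)+e^{k+1}$, we obtain
$$25\Delta^{k+1}\le p^{k+1}\big(G(\zeta)+e^{k+1}-Q/2\big)-11\frac{(\Delta^{k+1})^2}{p^{k+1}}.$$
The second term of $V$ changes by
$$
\begin{aligned}
&\sum_iw_i\big[(p^kz_i^{k+1}-p^{k-1}z_i^k)(z_i^{k+1}-\zeta_i)+p^{k-1}z_i^k(z_i^{k+1}-z_i^k)\big]\\
&\qquad=A^k-(p^k+\Delta^k)e^{k+1}+\tfrac12p^{k-1}(Q-J^2).
\end{aligned}
$$
Adding the changes of the last two terms yields
$$
\begin{aligned}
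V^{k+1}-V^k-p^{k+1}G(\zeta)-A^k\le{}&-\Delta^k(e^{k+1}-e^k)-\tfrac12(\Delta^k+\Delta^{k+1})Q-\tfrac12p^{k-1}J^2\\
&-7\frac{(\Delta^{k+1})^2}{p^{k+1}}-4\frac{(\Delta^k)^2}{p^k}.
\end{aligned}
$$
The first three terms on the right sum to at most
$$
\begin{aligned}
(2|\Delta^k|+|\Delta^{k+1}|)J-\tfrac12p^{k-1}J^2
&\le\frac{3(\Delta^k)^2+\frac32(\Delta^{k+1})^2}{p^{k-1}}\\
&\le4\frac{(\Delta^k)^2}{p^k}+2\frac{(\Delta^{k+1})^2}{p^{k+1}} .
\end{aligned}
$$
This proves (4). ∎

The next lemma removes the dependence on $N$. The Slater margin absorbs the error caused by localizing the sum of the inequalities (4).

**Lemma 2.** Under Assumption 1, $p_l^k\le5Z$ for all $l$ and $k$.

*Proof.* Fix $o\in\mathcal V$ and let $\psi_i=(1+s/12)^{-d(o,i)}$. Then $\sum_i\psi_i\le Z$, and $|\psi_i-\psi_{h(l)}|\le\frac s{12}\psi_{h(l)}$ for $i\in\mathcal N_{h(l)}$. Take $\tilde x=\bar x$ and $\zeta_{li}=a_{li}(\bar x_i)$, so that $G_l(\zeta)\le-s/2$.

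Multiply (3) by $\psi_i$ and sum over $i$. Replacing $\psi_i$ by $\psi_{h(l)}$ and using $|c_{li}^k|\le3p_l^{k+1}$ gives
$$\sum_l\psi_{h(l)}A_l^k\le sZ+\frac s4\sum_l\psi_{h(l)}p_l^{k+1}.$$
By Lemma 1, $W^k=\sum_l\psi_{h(l)}V_l^k$ satisfies
$$W^{k+1}\le W^k+sZ-\frac s4\sum_l\psi_{h(l)}p_l^{k+1}\le W^k+sZ-\frac s{108}W^{k+1}.$$
Since $W^0\le25Z$, induction gives $W^k\le108Z$. Choosing $o=h(l)$ yields $24p_l^k\le108Z$. ∎

### 4.2 Rate of convergence

**Proposition 1.** Under Assumption 1, for every $\tilde x$ with $g_l(\tilde x)\le-\delta$ for all $l$, the output of Algorithm 1 satisfies
$$\max_lg_l(\hat x)\le-\delta+\frac KT,\qquad f(\hat x)\le f(\tilde x)+\frac{NK}{sT}.$$

*Proof.* Sum (5) over $k$. The terms $Q$ telescope to a number in $[0,1]$. By Lemma 2,
$$\sum_{k=1}^TG_l(z^k)\le25\log(5MZ)+\tfrac12\le K.$$
Convexity and $a_{li}(x_i^k)\le z_{li}^k$ give the first claim.

Next take $\zeta_{li}=a_{li}(\tilde x_i)$, so that $G_l(\zeta)\le0$. Summing (3) and (4) without weights gives
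$$0\le\sum_lV_l^T\le25N+s\sum_{k=1}^T\big(f(\tilde x)-f(x^k)\big).$$
The second claim follows from convexity and $K\ge25$. ∎

**Lemma 3.** In an admissible scenario, let $\nu|t-t'|\le\eta$, $\delta\ge0$ and $\delta+\eta\le s$. Then some $\tilde x$ satisfies $g_l^{t'}(\tilde x)\le-\delta$ for all $l$, and
$$f^{t'}(\tilde x)\le f^{t,*}+N\Big(\frac{\delta+\eta}s+\eta\Big).$$

*Proof.* Let $x^*$ solve $P_t$, let $\bar x$ be a Slater point of $P_{t'}$, and put $\theta=(\delta+\eta)/s$. For $\tilde x=(1-\theta)x^*+\theta\bar x$, convexity gives $g_l^{t'}(\tilde x)\le\eta-\theta s=-\delta$. Also $f^{t'}(\tilde x)\le f^{t'}(x^*)+\theta N\le f^{t,*}+\eta N+\theta N$. ∎

**Theorem 1.** Let $0<\nu\le s^2/(400K)$ and $\omega=\sqrt{\nu K}$. With $T=\lceil K/\omega\rceil$ and $\delta=6\omega$, Algorithm 2 is violation-free, and at every time
$$\operatorname{gap}(t)\le\frac{22\sqrt{\nu K}}s .$$

*Proof.* We have $\omega\le s/20$, so $\delta\le s/2$. The decision $x(t)$ was computed from a problem $P_{t'}$ with $0\le t-t'<4T$. Moreover, $4T\nu\le4\omega+4\nu\le5\omega$ and $K/T\le\omega$. Proposition 1 gives
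$$g_l^t(x(t))\le-6\omega+\omega+5\omega=0.$$
Apply Lemma 3 with $\eta=5\omega$, and use the resulting point in Proposition 1. Passing from $f^{t'}$ to $f^t$ costs a further $5\omega$ per agent. Thus $\operatorname{gap}(t)\le12\omega/s+10\omega\le22\omega/s$. ∎

**Remark 2.** For a fixed problem, take $T\ge2K/s$ and $\delta=K/T$. The output is feasible and has gap at most $2K/(sT)$. Doubling $T$ and applying the latest output gives decisions that are feasible from round $O(K/s)$ onward, with gap $O(K/(st))$. If a feasible point is supplied, it can be applied until then.

## 5 Extension to arbitrary filters and networks

### 5.1 Separation and flows

A partition is *$r$-bounded* if each part has diameter at most $r$. For integers $r\ge0$, define
$$\sigma(r)=\min\ \max_{uv\in\mathcal E}\ \Pr[u\text{ and }v\text{ lie in different parts}],$$
where the minimum is over random $r$-bounded partitions of $\mathcal V$. Set
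$$R(\varepsilon)=\min\{r:\sigma(r)\le\varepsilon\}.$$
The function $\sigma$ is nonincreasing and vanishes from the diameter of $\mathcal G$ onward. Below the diameter, a shortest path with $r+1$ edges must be cut. Therefore
$$\sigma(r)\ge\frac1{r+1}\qquad\text{for }r<\operatorname{diam}\mathcal G.\tag{6}$$

**Lemma 4.** Let $\sigma=\sigma(r)>0$. There are edge weights $\mu\ge0$, not all zero, such that, with $\pi_v=\sum_u\mu_{uv}$, every set $S$ of diameter at most $r$ satisfies
$$\mu(\partial S)\ge\frac\sigma2\,\pi(S).$$

*Proof.* By the minimax theorem, there is a nonzero $\mu\ge0$ such that every $r$-bounded partition cuts weight at least $\sigma\mu(\mathcal E)$. Call $U\subseteq\mathcal V$ *rigid* if $\mu(\mathcal E(U))>0$ and every $r$-bounded partition of $U$ cuts weight at least $\sigma\mu(\mathcal E(U))$ inside $U$. The set $\mathcal V$ is rigid. Take a minimal rigid $U$, and set $\mu$ to zero outside $\mathcal E(U)$.

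It suffices to consider nonempty $S\subseteq U$. The set $U\setminus S$ is not rigid, so it has an $r$-bounded partition cutting weight at most $\sigma\mu(\mathcal E(U\setminus S))$. Adding $S$ as a part gives
$$\sigma\mu(\mathcal E(U))\le\sigma\mu(\mathcal E(U\setminus S))+\mu(\partial S).$$
Hence $\mu(\partial S)\ge\sigma\big(\mu(\mathcal E(S))+\mu(\partial S)\big)\ge\sigma\pi(S)/2$. ∎

With these weights, let $\mathcal U=\{v:\pi_v>0\}$. A *flow* assigns values $y_{uv}=-y_{vu}\in[-1,1]$ to the edges of positive weight. Its inflow at $v\in\mathcal U$ is
$$I_v(y)=\frac1{\pi_v}\sum_u\mu_{uv}y_{uv},\qquad\text{so that}\quad\sum_{v\in\mathcal U}\pi_vI_v(y)=0.\tag{7}$$
Gale's theorem [20] states that a flow with $I_v(y)\ge q_v$ for all $v\in\mathcal U$ exists if and only if $\sum_{v\in S}\pi_vq_v\le\mu(\partial S)$ for all $S\subseteq\mathcal U$.

No flow has positive inflow everywhere. However, every small ball can receive positive inflow while each remaining vertex loses only a comparable amount.

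**Lemma 5.** Let $\sigma=\sigma(r)>0$ and $\tau=\lfloor r/4\rfloor$. For every $o\in\mathcal U$ there is a flow with $I_v\ge\sigma/2$ on $\mathcal U\cap B_\tau(o)$ and $I_v\ge-4\sigma$ on the rest of $\mathcal U$.

*Proof.* Let $S\subseteq\mathcal U$ and $S_j=S\cap B_j(o)$. For $\tau\le j\le2\tau$, the set $S_j$ has diameter at most $r$. An edge leaving $S_j$ either leaves $S$ or ends in $S_{j+1}\setminus S_j$. Lemma 4 gives
$$\tfrac\sigma2\pi(S_\tau)\le\mu(\partial S_j)\le\mu(\partial S)+\pi(S_{j+1}\setminus S_j).$$
Average over these $\tau+1$ values of $j$. By (6), $1/(\tau+1)\le4/(r+1)\le4\sigma$. Thus
$$\tfrac\sigma2\pi(S_\tau)-4\sigma\,\pi(S\setminus S_\tau)\le\mu(\partial S),$$
which is Gale's condition. ∎

### 5.2 The critical speed

**Theorem 2.** Let $\mathcal G$ be any connected network.

i) If $\delta:=\sigma(r)+(r+1)\nu\le s$, there is a violation-free filter with $\operatorname{gap}(t)\le4\delta/s$. In particular,
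$$\nu^*(\mathcal G,s)\ge\frac s{2R(s/2)+2}.$$

ii) If $R(8s)>4$, then
$$\nu^*(\mathcal G,s)\le\frac{68s}{R(8s)-4}.$$
This holds already for affine constraints, box inputs, $M=1$, and scenarios in which only the budgets move.

*Proof.* i) Let $t'=\max\{t-r-1,0\}$. For a set $C$ of diameter at most $r$, minimize $\sum_{i\in C}f_i^{t'}$ subject to $g_l^{t'}\le-\delta$ for the constraints hosted in $C$. The variables are those of $C$ and its neighbors. This problem is feasible because $\delta\le s$. Its data lie within distance $r+1$ of every member of $C$. With a common tie-breaking rule, all members therefore compute the same solution $x^C$.

Let $\mathcal P$ be a random partition attaining $\sigma(r)$. Put $x_i^{\mathcal P}=x_i^C$, where $C$ is the part containing $i$, and apply the deterministic average $x_i(t)=\mathbb E\,x_i^{\mathcal P}$. Since $a_{li}$ takes values in $[0,1]$,
$$g_l^{t'}(x^{\mathcal P})\le-\delta+\sum_iw^{t'}_{li}\,\mathbf 1\{\mathcal P\text{ separates }i\text{ from }h(l)\}.$$
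Convexity gives $g_l^t(x(t))\le-\delta+\sigma(r)+(r+1)\nu=0$.

If $2\delta>s$, the gap bound is trivial. Otherwise, take $\tilde x$ from Lemma 3 with $\eta=\delta$. It is feasible for every cluster problem, so $f^{t'}(x(t))\le f^{t'}(\tilde x)$. Thus $\operatorname{gap}(t)\le2\delta/s+2\delta\le4\delta/s$. The bound on $\nu^*$ follows with $r=R(s/2)$.

ii) Let $r=R(8s)-1$, so $\sigma=\sigma(r)>8s$. Let $\tau=\lfloor r/4\rfloor\ge1$ and use the weights of Lemma 4. Give each flow variable to one endpoint of its edge, and let all costs be zero. Agent $v\in\mathcal U$ hosts the constraint
$$g_v^t(y)=\frac{q_v(t)-I_v(y)}2=\sum_u\frac{\mu_{uv}}{\pi_v}\,\frac{1-y_{uv}}2-\frac{1-q_v(t)}2\le0 .$$
This has the form (1) after merging the terms owned by $v$.

Put $q(t)=\min\{-34s+2\nu t,\ 2s\}$. For $o\in\mathcal U$, define *scenario $o$* by
$$q_v(t)=\begin{cases}q(t),&v\in B_\tau(o),\\-34s,&\text{otherwise.}\end{cases}$$
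Scale the flow of Lemma 5 by $8s/\sigma<1$. Its inflow is at least $4s$ in the ball and at least $-32s$ elsewhere, so it has margin $s$ at all times. Every scenario is therefore admissible, and all have the same $P_0$.

Suppose a filter is violation-free. Consider an edge $uv$ of positive weight, with owner $i\in\{u,v\}$. At time $\tau$, agent $i$ has seen data from positive times only within $B_{\tau-1}(i)$. This ball is contained in $B_\tau(u)\cap B_\tau(v)$. Hence $y_{uv}(\tau)$ has the same value in scenarios $u$ and $v$.

These common values define one flow $y^\circ$. Safety at $o$ in scenario $o$ gives $I_o(y^\circ)\ge q(\tau)$ for every $o\in\mathcal U$. By (7), $q(\tau)\le0$, that is, $\nu\tau\le17s$. Finally, $\tau\ge(R(8s)-4)/4$. ∎

**Remark 3.** Part ii) also applies to randomized filters that satisfy the constraints only in expectation. The constraints are affine, so each output can be replaced by its mean.

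**Corollary 1.** A family of networks satisfies $\inf_{\mathcal G}\nu^*(\mathcal G,s)>0$ for every $s>0$ if and only if $\sup_{\mathcal G}R_{\mathcal G}(\varepsilon)<\infty$ for every $\varepsilon>0$. For $s\le1/80$, planar networks and grids of fixed dimension with diameter at least $1/s$ have $\nu^*=\Theta(s^2)$.

*Proof.* The equivalence follows from Theorem 2. Planar graphs have $R(\varepsilon)=O(1/\varepsilon)$ by [12], and grids have this bound by partitioning into randomly shifted cubes. In the other direction, (6) gives $R(8s)\ge1/(8s)-1$. ∎

For bounded degree, the condition in Corollary 1 is known to be equivalent to Property A from coarse geometry; see [15]. We do not use this equivalence.

The filter in Theorem 2 i) knows the network and may send long messages. The next result shows that, in terms of growth, Algorithm 2 loses only a constant factor by doing without both.

**Corollary 2.** There is an absolute $s_0>0$ with the following property. For $s\le s_0$, $\bar Z\ge s^{-2}$ and $M=1$,
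$$\inf_{\mathcal G:\ Z\le\bar Z}\nu^*(\mathcal G,s)=\Theta\!\left(\frac{s^2}{\log\bar Z}\right),$$
with absolute constants. The upper bound holds on a network of maximum degree three with at most $\bar Z$ agents.

*Proof.* Theorem 1 gives the lower bound. For the upper bound, we use cubic expanders [21]. There is $\phi>0$ such that, for all large even $n$, some cubic graph on $n$ vertices satisfies $|\partial S|\ge\phi|S|$ whenever $|S|\le n/2$.

Let $\ell=\lfloor\phi/(30s)\rfloor$ and let $n$ be the largest even integer at most $\bar Z/(3\ell)$. For small $s_0$, we have $\ell=\Theta(1/s)$ and $\log n=\Theta(\log\bar Z)$. Replace each edge of the expander by a path of $\ell$ edges. The resulting network has $Z\le N\le\bar Z$.

Put $r=\ell\lfloor\log_2(n/6)\rfloor$. A set of diameter at most $r$ contains at most $3\cdot2^{r/\ell}\le n/2$ original vertices. Every $r$-bounded partition therefore cuts at least $\phi n/2$ of the $3n\ell/2$ edges. Thus $\sigma(r)\ge\phi/(3\ell)>8s$ and $R(8s)>r$. Theorem 2 ii) completes the proof. ∎

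The same argument with $\ell=1$, together with Theorem 1, shows that cubic expanders have $\nu^*=\Theta(1/\log N)$ for each fixed small margin.

### 5.3 The tracking cost

**Theorem 3.** Let $\mathcal G$ be the grid $\{1,\dots,n\}^D$, and suppose $s\le1/10$, $0<\nu\le s^2$ and $n\ge2/\sqrt\nu$. For every violation-free filter, some admissible scenario and time satisfy
$$\operatorname{gap}(t)\ge\frac{\sqrt\nu}{160\,s}.$$

*Proof.* Let $\tau=\lfloor1/(5\sqrt\nu)\rfloor\ge1/(10\sqrt\nu)$. Let $n'\ge n/2$ be the largest multiple of $8\tau$ not exceeding $n$. On each line parallel to the first axis, use the agents $j=1,\dots,n'$.

Agent $j$ owns a reserve $\xi_j\in[0,1]$ with cost $\xi_j$ and, if $j<n'$, a flow $y_j\in[-1,1]$. Set $y_0=y_{n'}=0$. Agent $j$ hosts the constraint
$$\tfrac15\big(q_j(t)+y_j-y_{j-1}-10s\,\xi_j\big)\le0,\qquad q_j(t)=5\nu\epsilon_j\min\{t,\tau\},$$
with signs $\epsilon_j\in\{-1,1\}$ common to all lines. The oscillations of the summands add up to at most one. Since $|q_j|\le\sqrt\nu\le s$, the point $y=0$, $\xi=\mathbf1$ has margin at least $s$. All sign patterns are therefore admissible, and they share $P_0$.

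First take all signs positive, and let $\xi^+$ be the reserves applied at time $\tau$. Summing the constraints along a line shows that $\sum_j\xi_j^+\ge\nu\tau n'/(2s)$.

Next let the signs alternate in blocks of length $4\tau$, with a uniformly random cyclic shift. The demands sum to zero along each line. Their partial sums have magnitude at most $20\nu\tau^2<1$. Flows alone can thus satisfy the constraints, and $f^{\tau,*}=0$.

For each $j$, with probability at least $1/4$, all signs at distance less than $\tau$ are positive. The agent then has the same information as in the first scenario and applies $\xi_j^+$. At least half of the agents are used, so
$$\mathbb E\operatorname{gap}(\tau)\ge\frac14\cdot\frac12\cdot\frac{\nu\tau}{2s}\ge\frac{\sqrt\nu}{160s}.$$
Some shift attains this bound. ∎

For fixed $D$, Theorem 2 i) with $r=\lceil\nu^{-1/2}\rceil$ gives gap $O(\sqrt\nu/s)$ when $\nu$ is at most a sufficiently small constant times $s^2$. In this range the optimal tracking cost on large grids is therefore $\Theta(\sqrt\nu/s)$. For bounded $M$, Algorithm 2 attains it up to a factor $O(\sqrt{\log(1/s)})$ in the range of Theorem 1.

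## 6 Application to control barrier functions

Consider agents with dynamics $\dot\chi_i=F_i(\chi_i)+H_i(\chi_i)x_i$ and inputs $x_i\in X_i$, whose trajectories exist for all time. The safe set is defined by $\beta_l(\chi)\ge0$, $l\in\mathcal L$. Each $\beta_l$ is continuously differentiable and depends only on the states in $\mathcal N_{h(l)}$. For a continuous, strictly increasing $\alpha$ with $\alpha(0)=0$, the barrier conditions [22] are
$$-\sum_i\nabla_{\chi_i}\beta_l^{\mathsf T}\big(F_i+H_ix_i\big)-\alpha(\beta_l)\le0 .\tag{8}$$
Take $f_i$ proportional to $\|x_i-x_{\mathrm{nom},i}\|^2$, and let the agents measure their coefficients at the start of each block.

**Corollary 3.** Suppose that, after a fixed scaling, this problem satisfies Assumption 1 at every safe state. Suppose also that its costs and constraints change at rate at most $L>0$ along trajectories. If the network performs at least $400LK/s^2$ rounds per unit time, then Algorithm 2, with the parameters of Theorem 1, keeps every trajectory that starts in the safe set inside it.

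*Proof.* The drift per round is at most $s^2/(400K)$. The safety argument in Theorem 1 uses Assumption 1 only at the sampled states. It applies at every instant at which the sampled data are at most $4T$ rounds old. Thus, if the samples taken so far are safe, (8) holds throughout the current block. Then $\dot\beta_l\ge-\alpha(\beta_l)$ almost everywhere, so the state remains safe, including at the next sample. Induction over the blocks proves the claim. ∎

On networks of polynomial growth with bounded $M$, this requires $O(Ls^{-2}\log(2/s))$ rounds per unit time, however many agents there are. Conversely, Corollary 2 shows that, for externally driven constraints, a guarantee valid on all networks of $N\ge s^{-2}$ agents or fewer requires $\Omega(Ls^{-2}\log N)$ rounds per unit time when $s$ is small.

## 7 Conclusion

Under a Slater margin alone, the speed at which local coupling constraints can move without being violated is governed by how well the network can be partitioned into small clusters. A filter with scalar messages attains the optimal speed in terms of network growth, and nearly optimal tracking cost on grids. The results concern inequality constraints with a positive margin. Two questions remain open: whether scalar messages can attain the critical speed on every individual network, and whether the factor $\sqrt K$ in the cost bound of Theorem 1 can be removed.
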